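\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Characterizing the algebras of the Vietoris monad on locales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebras of Johnstone's Vietoris monad are determined for arbitrary locales. They are the localic semilattices that have a least element and have joins indexed by Cantor space, and every homomorphism of unital semilattices between two of them is a homomorphism of algebras. They are also characterized by two equations, and by a condition on the frame of opens. The proof represents the positive Vietoris locale of $X$ as the quotient of the exponential $X^{2^{\mathbb{N}}}$ by Thompson's group. No separation, compactness or countability is assumed.
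\end{abstract}

\section{Introduction}

Every locale $X$ has a Vietoris locale $VX$, whose points play the part of compact subsets of $X$, and singleton and union make $V$ a monad on the category of locales, \cite{J85}. An algebra $\alpha:VA\to A$ carries a semilattice operation
\begin{equation*}
x+y=\alpha\{x,y\}\text{,}
\end{equation*}
with least element $\alpha(\emptyset)$. The problem is to say which localic semilattices arise in this way, and which of their homomorphisms are homomorphisms of algebras. We solve it for arbitrary locales. The only further requirement on the semilattice is that families indexed by Cantor space have joins, and there is no further requirement on the homomorphisms.

For compact Hausdorff spaces the answer is classical. The algebras are the continuous lattices (\cite{W81}; see also \cite{G20}), that is, the compact unital semilattices with small semilattices in the sense of Lawson \cite{L69}. Not every compact semilattice is of this kind, \cite{L70}. On continuous dcpos the positive part of $V$ is the Plotkin power domain (\cite{R86}, \cite{V93}), so there every semilattice qualifies. The algebras of the lower and of the upper power constructions are also understood (\cite{H79}, \cite{S93}, \cite{V95}; a recent account of the lower case is in \cite{FPR21}). In those two cases the structure map is adjoint to the unit with respect to the specialization order. This is of no help for $V$, where the semilattice order can be unrelated to specialization, and without a separation axiom a map is not determined by its values on the dense family of finite subsets. The study of the general case was begun by Johnstone in \cite{J85}, and we know of no description of the algebras that covers all locales.

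That the structure map has to be a join, and that small semilattices are necessary, are old ideas, and we claim no novelty for them or for the uniqueness of the structure map. To our knowledge the characterizations below, the statement on homomorphisms and the quotient representation of the Vietoris locale are new. They show that a single operation, of countably based arity, accounts for joins of compact sublocales of every size. The corresponding assertion for topological spaces is false (Example \ref{sigma}).

\section{The main theorem and an outline of its proof}

Background on locales can be found in \cite{J82} and \cite{JT84}. We write $C$ for the Cantor locale $2^{\mathbb{N}}$ and $V^{+}$ for the submonad of $V$ that omits the empty set. A \emph{localic semilattice} is a locale $A$ with an associative, commutative and idempotent map $+:A\times A\to A$, and $x\preceq y$ means $x+y=y$. The exponential $A^{C}$ is then a semilattice pointwise. We write $\delta:A\to A^{C}$ for the inclusion of the constant maps, and $g_{0},g_{1}$ for the two halves of $g\in A^{C}$, so that $g_{i}(c)=g(ic)$. Variables range over generalized points, as explained in the next section.

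\begin{theorem}\label{main}
For any localic semilattice $A$ the following are equivalent:

(i) there is a $V^{+}$-algebra $\alpha:V^{+}A\to A$ such that $x+y=\alpha(\eta x\cup\eta y)$;

(ii) $A$ has $C$-indexed joins, that is, there is a map $s:A^{C}\to A$ such that $s(g)\preceq x$ if and only if $g\preceq\delta x$;

(iii) there is a map $s:A^{C}\to A$ such that $s(\delta x)=x$ and $s(g)=s(g_{0})+s(g_{1})$;

(iv) $A$ has small semilattices and is complete, in the sense of Definition \ref{complete}.

When these conditions hold, $\alpha$ and $s$ are unique. Every semilattice homomorphism between two such semilattices is a homomorphism of $V^{+}$-algebras. The same statements hold for $V$ in place of $V^{+}$, provided that semilattices are required to have a least element and homomorphisms to preserve it.
\end{theorem}

So the algebras form a full subcategory of the localic semilattices. Condition (iv) mentions only the frame $\Omega A$ and the operation $+$. Outside Section \ref{examples} all arguments are valid in any topos with a natural numbers object.

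The proof has two independent ingredients. The first concerns the map $q:X^{C}\to V^{+}X$ that sends a family to its image. We present the frame of $X^{C}$ by step functions with values in $\Omega X$, and use the presentation to write down a left adjoint to $q^{*}$. It follows that $q$ is an open surjection, and that it is the quotient map for the action of Thompson's group on $X^{C}$. A map out of $V^{+}X$ is therefore the same thing as an operation of arity $C$ that is invariant under reindexing.

The second ingredient is that any operation $s$ as in (iii) is a join and is preserved by all homomorphisms. Here a family $g$ is approximated by step maps in two ways: on each cylinder one takes either a value of $g$ or the result of applying $s$ to that part of $g$. Since limits are not unique, each approximation yields only an inequality in the specialization order. The two inequalities point in opposite directions, and so together they give an equation.

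The equivalence of (i), (ii) and (iii) is then short. A join is invariant under reindexing, so it descends to a map $\alpha:V^{+}A\to A$. The associative law for $\alpha$ says that $\alpha$ preserves $C$-indexed joins, and this is automatic. For (iv) we compute $s^{*}$ in terms of finite sums.

\section{Points, limits and the Vietoris monad}

This section fixes notation and records two elementary lemmas.

A \emph{point} of $X$ at stage $Y$ is a locale map $x:Y\to X$. Points that occur together are taken at a common stage, and assertions about points are made for all stages. For $a\in\Omega X$ we write $x\in a$ if $x^{*}a=1$. A statement holds \emph{locally} if it holds on each member of an open cover of the stage. The specialization order is given by $x\sqsubseteq y$ if $x^{*}a\leq y^{*}a$ for all $a$. It is antisymmetric and is preserved by all maps.

\begin{definition}
A sequence of points $x_{n}$ \emph{converges} to $x$, written $x_{n}\to x$, if for every open $a$
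\begin{equation*}
x^{*}a\leq\bigvee_{n}\bigwedge_{m\geq n}x_{m}^{*}a\text{.}
\end{equation*}
\end{definition}

\begin{lemma}\label{limits}
(a) Convergence can be checked on a set of generators of the frame.

(b) If $x_{n}\to x$ and $y_{n}\to y$ then $f(x_{n},y_{n})\to f(x,y)$ for every locale map $f$ of two variables, and likewise for maps of one variable.

(c) The constant sequence with value $y$ converges to $x$ if and only if $x\sqsubseteq y$.
\end{lemma}

\begin{proof}
The right hand side of the defining inequality is monotone in $a$ and preserves finite meets. So the opens for which the inequality holds form a subframe, which gives (a). By (a), $(x_{n},y_{n})\to(x,y)$, and composing with a map clearly preserves convergence. Part (c) is the definition.
\end{proof}

Recall from \cite{J85} that the frame $\Omega VX$ is generated by symbols $\Box a$ and $\Diamond a$, for $a\in\Omega X$. The relations say that $\Box$ preserves finite meets and directed joins, that $\Diamond$ preserves all joins, and that
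\begin{equation*}
\Box a\wedge\Diamond b\leq\Diamond(a\wedge b)\text{,}\qquad\Box(a\vee b)\leq\Box a\vee\Diamond b\text{.}
\end{equation*}
The locale $VX$ is the disjoint union of two opens. One is $\Box0$, which consists of a single point $\emptyset$. The other is $\Diamond1$, which is $V^{+}X$. The monad structure is given by
\begin{equation*}
(Vf)^{*}\Box b=\Box f^{*}b\text{,}\qquad\eta^{*}\Box a=a\text{,}\qquad\mu^{*}\Box a=\Box\Box a\text{,}
\end{equation*}
together with the same formulae for $\Diamond$, and it restricts to $V^{+}$. The union of two points of $VX$ is defined by
\begin{equation*}
(K\cup L)^{*}\Box a=K^{*}\Box a\wedge L^{*}\Box a\text{,}\qquad(K\cup L)^{*}\Diamond a=K^{*}\Diamond a\vee L^{*}\Diamond a\text{.}
\end{equation*}
It is a semilattice operation with unit $\emptyset$, and it restricts to $V^{+}X$. One sees on generators that $Vf$ and $\mu$ preserve it.

\begin{lemma}[\cite{J85}]\label{underlying}
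Let $(A,\alpha)$ be an algebra for $V$ or for $V^{+}$, and put $x+y=\alpha(\eta x\cup\eta y)$. Then $\alpha(K\cup L)=\alpha K+\alpha L$, and $+$ is a semilattice operation. It is preserved by homomorphisms of algebras, and on a free algebra it is $\cup$.
\end{lemma}

\begin{proof}
We have $K\cup L=\mu(\eta K\cup\eta L)$, which is the last assertion. Hence
\begin{equation*}
\alpha(K\cup L)=\alpha(V\alpha)(\eta K\cup\eta L)=\alpha(\eta\alpha K\cup\eta\alpha L)=\alpha K+\alpha L\text{.}
\end{equation*}
The semilattice laws pass to $A$ because $\alpha$ is split by $\eta$. Homomorphisms of algebras preserve $+$ because $\eta$ and $\cup$ are natural.
\end{proof}

\section{Presenting the locale of maps from Cantor space}

In this section we give a presentation of $X^{C}$ (Proposition \ref{site}). It is a special case of Hyland's construction of exponentials, \cite{H81}, arranged so that the covers are stable under meets.

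Finite binary words are denoted by $\rho,\sigma,\tau$, and each word also denotes the cylinder of $C$ that it determines. We write $2^{n}$ for the set of words of length $n$, and $\tau|n$ for the initial segment of $\tau$ of length $n$. As a suplattice $\Omega C$ is generated by the words, subject to $\sigma=\sigma0\vee\sigma1$. The frame $\Omega(Y\times C)$ is the suplattice tensor product of $\Omega Y$ and $\Omega C$, so its elements correspond to the maps $\Omega C\to\Omega Y$ that send joins to meets, \cite{JT84}. Thus an open $W$ of $Y\times C$ is the same thing as a family of opens $W_{\sigma}$ of $Y$ with
\begin{equation*}
W_{\sigma}=W_{\sigma0}\wedge W_{\sigma1}\text{.}
\end{equation*}
Here $W_{\sigma}$ is the largest open $O$ with $O\times\sigma\leq W$, and $W=\bigvee_{\sigma}W_{\sigma}\times\sigma$. Meets of such families are computed pointwise. Joins are given by
\begin{equation}\label{joins}
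\Big(\bigvee_{i}W^{i}\Big)_{\sigma}=\bigvee_{m\geq|\sigma|}\ \bigwedge_{\tau\in2^{m},\ \tau\text{ extends }\sigma}\ \bigvee_{i}W_{\tau}^{i}\text{,}
\end{equation}
since the outer join is directed and the right hand side is then seen to be the least such family above all the $W^{i}$.

\begin{definition}
A \emph{step function} on $X$ of level $n$ is a function $u:2^{n}\to\Omega X$. It is identified with the function $\tau\mapsto u(\tau|n)$ of any level $m\geq n$. Suppose that for each $\sigma\in2^{n}$ a set $\mathcal{U}_{\sigma}$ of opens with join $u(\sigma)$ is given. The corresponding \emph{cover} of $u$ is the set of all step functions $v$, of any level $m\geq n$, such that $v(\tau)\in\mathcal{U}_{\tau|n}$ for every $\tau\in2^{m}$.
\end{definition}

The step functions form a meet semilattice $M$. An open $a$ is regarded as a step function of level $0$. We write $\sigma\mapsto a$ for the step function with value $a$ at $\sigma$ and value $1$ at the other words of the same length.

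Covers are stable under meets. Indeed, let $w\leq u$ have level $k\geq n$. Then the sets $\{a\wedge w(\rho)\mid a\in\mathcal{U}_{\rho|n}\}$, for $\rho\in2^{k}$, determine a cover of $w$, and it consists of the $v\wedge w$ with $v$ in the given cover of $u$.

Call a subset of $M$ an \emph{ideal} if it is lower closed and contains $u$ whenever it contains a cover of $u$. Write $[u]$ for the ideal generated by $u$. We use the coverage theorem in the following form (\cite{J82}, II.2.11, and \cite{AV93}). The ideals form a frame, and $u\mapsto[u]$ is the universal map from $M$ to a frame that preserves finite meets and sends covers to joins. It is also the universal monotone map from $M$ to a suplattice that sends covers to joins.

\begin{proposition}\label{site}
The frame of ideals of $M$ is $\Omega(X^{C})$. If the point $g$ of $X^{C}$ corresponds to the map $Y\times C\to X$, then $g^{*}[\sigma\mapsto a]$ is the largest open $O$ of $Y$ such that this map sends $O\times\sigma$ into $a$.
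\end{proposition}

\begin{proof}
Let $h:M\to\Omega Y$ preserve finite meets, and put $h_{\sigma}(a)=h(\sigma\mapsto a)$. The maps $h_{\sigma}$ preserve finite meets and satisfy $h_{\sigma}=h_{\sigma0}\wedge h_{\sigma1}$. Any such family of maps comes from a unique $h$, namely $h(u)=\bigwedge_{\sigma}h_{\sigma}(u(\sigma))$. So the maps $h$ correspond to the maps $H:\Omega X\to\Omega(Y\times C)$ that preserve finite meets, by $H(a)=\bigvee_{\sigma}h_{\sigma}(a)\times\sigma$. This correspondence is natural in $Y$.

Let $a=\bigvee\mathcal{U}$. By (\ref{joins}) and distributivity, $H$ preserves this join if and only if, for every $\sigma$,
\begin{equation*}
h(\sigma\mapsto a)=\bigvee_{v}h(v)\text{,}
\end{equation*}
where $v$ ranges over the cover of $\sigma\mapsto a$ given by $\mathcal{U}$ at $\sigma$ and by $\{1\}$ elsewhere. The equation for a general cover of a step function of level $n$ is the meet of $2^{n}$ equations of this special kind. So $H$ is a frame homomorphism if and only if $h$ sends covers to joins.
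\end{proof}

For a point $g$ of $X^{C}$ put $g_{\sigma}(c)=g(\sigma c)$, so that $g_{\sigma}^{*}[a]=g^{*}[\sigma\mapsto a]$. The map $g\mapsto(g_{0},g_{1})$ is an isomorphism $X^{C}\cong X^{C}\times X^{C}$, and $\delta^{*}[u]=\bigwedge_{\sigma}u(\sigma)$. Given points $x_{\tau}$ of $X$, for $\tau\in2^{m}$, the \emph{step map} with these values is the point $h$ of $X^{C}$ with $h_{\tau}=\delta x_{\tau}$. If $u$ has level $m$ then $h\in[u]$ if and only if $x_{\tau}\in u(\tau)$ for every $\tau$.

\section{Representing the Vietoris locale as a quotient}

We now prove the first of the two ingredients, Theorem \ref{quotient}. Covering a locale by an open surjection from a locale of parametrizations is a technique of \cite{JT84} and \cite{MW86}. For compact Hausdorff locales, parametrizations by closed sublocales of $C$ are studied in \cite{MW26}.

\begin{lemma}\label{imagemap}
There is a map $q:X^{C}\to V^{+}X$ given by
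\begin{equation*}
q^{*}\Box a=[a]\text{,}\qquad q^{*}\Diamond a=\bigvee_{\sigma}[\sigma\mapsto a]\text{.}
\end{equation*}
It is natural in $X$, and satisfies $q\delta=\eta$ and $q(g)=q(g_{0})\cup q(g_{1})$.
\end{lemma}

\begin{proof}
We check the relations of $\Omega V^{+}X$. The map $a\mapsto[a]$ preserves finite meets. It preserves directed joins because a step function has only finitely many values. If $a=\bigvee\mathcal{U}$ then every member of the corresponding cover of $\sigma\mapsto a$ lies below some $\tau\mapsto b$ with $b\in\mathcal{U}$, so the second formula preserves joins. It also sends $1$ to $1$. Next, $[a]\wedge[\sigma\mapsto b]\leq[\sigma\mapsto a\wedge b]$. Finally $a\vee b$ is covered by the step functions with values in $\{a,b\}$, and each of these is either $a$ or lies below some $\tau\mapsto b$. The remaining assertions are immediate on generators.
\end{proof}

For a step function $u$ of level $n$ define an open of $V^{+}X$ by
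\begin{equation*}
\nabla u=\Box\Big(\bigvee_{\sigma\in2^{n}}u(\sigma)\Big)\wedge\bigwedge_{\sigma\in2^{n}}\Diamond u(\sigma)\text{.}
\end{equation*}
This depends only on the set of values of $u$, and it is monotone in $u$. The next lemma is a form of the axiom for joins in the $\nabla$-presentation of the Vietoris locale, \cite{VVV13}.

\begin{lemma}\label{nabla}
The map $\nabla$ sends covers to joins.
\end{lemma}

\begin{proof}
For any opens $b,a_{1},\dots,a_{k}$ we have
\begin{equation}\label{split}
\Box(b\vee a_{1}\vee\dots\vee a_{k})\leq\bigvee_{J}\Big(\Box\Big(b\vee\bigvee_{j\in J}a_{j}\Big)\wedge\bigwedge_{j\in J}\Diamond a_{j}\Big)\text{,}
\end{equation}
where $J$ ranges over the complemented subsets of $\{1,\dots,k\}$. This follows by induction on $k$. Put $d=b\vee a_{1}\vee\dots\vee a_{k-1}$. Then $\Box(d\vee a_{k})\leq\Box d\vee(\Box(d\vee a_{k})\wedge\Diamond a_{k})$, and the inductive hypothesis applies to $b$ and to $b\vee a_{k}$.

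Now take the cover of $u$ given by sets $\mathcal{U}_{\sigma}$, $\sigma\in2^{n}$. Since $\Box$, $\Diamond$ and finite meets preserve directed joins, we may assume that each $\mathcal{U}_{\sigma}$ is given by a finite list $(a_{j})_{j\in I_{\sigma}}$, where the blocks $I_{\sigma}$ partition $\{1,\dots,k\}$. Put
\begin{equation*}
t_{J}=\Box\Big(\bigvee_{j\in J}a_{j}\Big)\wedge\bigwedge_{j\in J}\Diamond a_{j}\text{.}
\end{equation*}
By (\ref{split}) with $b=0$, and because $\Diamond$ preserves joins, $\nabla u$ lies below the join of the opens $t_{J}\wedge\bigwedge_{\sigma}\Diamond a_{j_{\sigma}}$, where $j_{\sigma}\in I_{\sigma}$. Such an open lies below $t_{J'}$, where $J'$ is $J$ with the $j_{\sigma}$ adjoined. The set $J'$ meets every block. So at a sufficiently high level there is a step function $v$ whose values on the extensions of each $\sigma$ are exactly the $a_{j}$ with $j\in J'\cap I_{\sigma}$. This $v$ belongs to the cover, and $\nabla v=t_{J'}$.
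\end{proof}

Given two partitions of $C$ into cylinders $\sigma_{1},\dots,\sigma_{k}$ and $\tau_{1},\dots,\tau_{k}$, the rule $\sigma_{i}c\mapsto\tau_{i}c$ defines an automorphism of $C$. These automorphisms form one of Thompson's groups, \cite{CFP96}, which we call $G$. It acts on $X^{C}$ by precomposition. Viewing a step function $u$ as a locally constant function on $C$, we have $g\gamma\in[u]$ if and only if $g\in[u\gamma^{-1}]$.

\begin{theorem}\label{quotient}
For every locale $X$ the map $q:X^{C}\to V^{+}X$ is an open surjection, and the image of $q^{*}$ consists of the $G$-invariant opens. Consequently a map $t:X^{C}\to Z$ factors through $q$, necessarily uniquely, if and only if $t(g\gamma)=t(g)$ for all $\gamma\in G$.
\end{theorem}

\begin{proof}
By Lemma \ref{nabla} and the coverage theorem there is a join preserving map $\exists:\Omega(X^{C})\to\Omega V^{+}X$ with $\exists[u]=\nabla u$. We claim that
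\begin{equation}\label{frobenius}
\exists(z\wedge q^{*}w)=\exists z\wedge w
\end{equation}
for all $z$ and $w$. The opens $w$ for which this holds for all $z$ form a subframe. So it is enough to take $w$ to be a generator, and $z=[u]$.

For $w=\Box a$ the claim is $\nabla(u\wedge a)=\nabla u\wedge\Box a$. This holds because $\Box$ preserves meets and $\Box a\wedge\Diamond u(\sigma)\leq\Diamond(u(\sigma)\wedge a)$. For $w=\Diamond a$ the claim is
\begin{equation*}
\bigvee_{\tau}\nabla(u\wedge(\tau\mapsto a))=\nabla u\wedge\Diamond a\text{.}
\end{equation*}
The inequality $\leq$ holds because $u\wedge(\tau\mapsto a)$ has a value below $a$. In the other direction, if $u$ has level $n$ then
\begin{equation*}
\nabla u\wedge\Diamond a\leq\bigvee_{\sigma\in2^{n}}\nabla u\wedge\Diamond(u(\sigma)\wedge a)=\bigvee_{\sigma\in2^{n}}\nabla(u\wedge(\sigma0\mapsto a))\text{,}
\end{equation*}
since the values of $u\wedge(\sigma0\mapsto a)$ are those of $u$ together with $u(\sigma)\wedge a$. This proves (\ref{frobenius}).

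As $\exists1=\Box1\wedge\Diamond1=1$, it follows that $\exists q^{*}w=w$. Also $[u]\leq q^{*}\nabla u$, and so $z\leq q^{*}\exists z$ for all $z$. Therefore $\exists$ is left adjoint to $q^{*}$, and $q$ is an open surjection.

The open $q^{*}\Box a=[a]$ is $G$-invariant. So is $q^{*}\Diamond a$, which is the join of all $[u]$ such that $u$ has a value below $a$. Hence every open in the image of $q^{*}$ is invariant. For the converse we show that
\begin{equation}\label{orbit}
q^{*}\nabla u\leq\bigvee_{\gamma\in G}[u\gamma]\text{.}
\end{equation}
Let $u$ have level $n$. The open $[\bigvee_{\sigma}u(\sigma)]$ is the join of the $[up]$, where $p:2^{m}\to2^{n}$ is any function. So $q^{*}\nabla u$ is a join of opens of the form
\begin{equation*}
z=[up]\wedge\bigwedge_{\sigma\in2^{n}}[\tau_{\sigma}\mapsto u(\sigma)]\text{.}
\end{equation*}
Raise the level $m$ of $p$ until $m\geq|\tau_{\sigma}|+n$ for all $\sigma$. Let $\rho_{\sigma}\in2^{m}$ be a word that begins with $\tau_{\sigma}$ and ends with $\sigma$. These words are distinct, so we may alter $p$ to a function $p'$ by setting $p'(\rho_{\sigma})=\sigma$. Then $p'$ is surjective and $z\leq[up']$. Cut each cylinder $\sigma$ into as many cylinders as $(p')^{-1}(\sigma)$ has elements, and match these with the elements of $(p')^{-1}(\sigma)$. The result is a $\gamma\in G$ with $u\gamma=up'$, which proves (\ref{orbit}).

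If now $z$ is invariant and $[u]\leq z$, then $q^{*}\exists[u]\leq z$ by (\ref{orbit}). Hence $z=q^{*}\exists z$. The last assertion follows because $q^{*}$ is an injective frame homomorphism.
\end{proof}

\section{Preserving joins}

This section provides the second ingredient, Proposition \ref{automatic}, and does not use the Vietoris locale. We start with the approximation of a family by step maps, for which only the first equation of (iii) is needed.

Let $s:A^{C}\to A$ satisfy $s\delta=Id$. Say that an open $a$ is \emph{small in} $b$ if $[a]\leq s^{*}b$. Applying $\delta^{*}$ shows that then $a\leq b$. Moreover $b$ is the join of the opens that are small in it. Indeed, $b=\delta^{*}s^{*}b$ is the join of the opens $a=\bigwedge_{\sigma}u(\sigma)$ with $[u]\leq s^{*}b$, and $[a]\leq[u]$.

\begin{definition}
A point $x$ of $A$ is a \emph{sample} of $g$ on $\sigma$ if $g^{*}[\sigma\mapsto a]\leq x^{*}b$ whenever $a$ is small in $b$.
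\end{definition}

The point $s(g_{\sigma})$ is a sample of $g$ on $\sigma$, and so is $g(c)$ for every point $c\in\sigma$. A point that is locally a sample is a sample.

\begin{lemma}\label{sampling}
For each $n$ let $h_{n}$ be a step map, of some level $m\geq n$, whose value at each $\tau\in2^{m}$ is a sample of $g$ on $\tau|n$. Then $h_{n}\to g$.
\end{lemma}

\begin{proof}
By Lemma \ref{limits} it is enough to consider a generator $[\rho\mapsto b]$. This is a join of opens $[v]$, where $v$ has some level $k\geq|\rho|$ and $v(\sigma)$ is small in $b$ for every $\sigma\in2^{k}$ extending $\rho$. Let $n\geq k$, let $\sigma\in2^{n}$ extend $\rho$, and let $x$ be a sample of $g$ on $\sigma$. Then
\begin{equation*}
g^{*}[v]\leq g^{*}[\sigma\mapsto v(\sigma|k)]\leq x^{*}b\text{.}
\end{equation*}
Hence $g^{*}[v]\leq h_{n}^{*}[\rho\mapsto b]$ for all $n\geq k$, as required.
\end{proof}

Two cases are used repeatedly. Write $\overline{g}_{n}$ for the step map of level $n$ with values $s(g_{\sigma})$, and $\dot{g}_{n}$ for the one with values $g(\sigma000\dots)$. By the lemma, $\overline{g}_{n}\to g$ and $\dot{g}_{n}\to g$.

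\begin{proposition}\label{automatic}
Let $A$ be a localic semilattice and let $s:A^{C}\to A$ satisfy the equations of Theorem \ref{main}(iii).

(a) $s(g)\preceq x$ if and only if $g\preceq\delta x$. In particular there is only one such $s$.

(b) If $B$ is a second localic semilattice, with such an operation $t$, then every semilattice homomorphism $f:A\to B$ satisfies $f(s(g))=t(fg)$.
\end{proposition}

\begin{proof}
Iterating the second equation gives $s(g)=\sum_{\sigma\in2^{n}}s(g_{\sigma})$. So $s$ sends a step map to the sum of its values, and $s(\overline{g}_{n})=s(g)$. Below, each passage to a limit is an application of Lemma \ref{limits}(b) and (c).

(a). We first show that $g(c)\preceq s(g)$ for every point $c$ of $C$. For each $n$ the stage is the disjoint union of the opens $c^{*}\sigma$, $\sigma\in2^{n}$, and over $c^{*}\sigma$ we have $\overline{g}_{n}(c)=s(g_{\sigma})$. So $s(g)+\overline{g}_{n}(c)=s(g)$, and in the limit
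\begin{equation*}
s(g)+g(c)\sqsubseteq s(g)\text{.}
\end{equation*}
For the opposite inequality let $h_{n}$ be the following step map of level $n+1$. Its value at $\sigma0$ is $s(g_{\sigma})$. Its value at $\sigma1$ is $g(c)$ over $c^{*}\sigma$, and is $s(g_{\sigma})$ over the complement of $c^{*}\sigma$. All these values are samples of $g$ on $\sigma$, so $h_{n}\to g$. But $s(h_{n})=s(g)+g(c)$ for every $n$, and in the limit
\begin{equation*}
s(g)\sqsubseteq s(g)+g(c)\text{.}
\end{equation*}
Hence $g(c)\preceq s(g)$. Passing from the stage $Y$ to $Y\times C$, and taking $c$ to be the projection, gives $g\preceq\delta s(g)$. So $s(g)\preceq x$ implies $g\preceq\delta x$.

Conversely suppose that $g\preceq\delta x$. The values of $\dot{g}_{n}$ are values of $g$, so $s(\dot{g}_{n})+x=x$, and in the limit $s(g)+x\sqsubseteq x$. On the other hand $\overline{g}_{n}+\delta x\to g+\delta x=\delta x$, while $s(\overline{g}_{n}+\delta x)=s(g)+x$. So in the limit $x\sqsubseteq s(g)+x$. Therefore $s(g)\preceq x$.

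(b). Put $y=t(fg)$. Since $f$ preserves finite sums, $t(f\overline{g}_{n})=f(s(\overline{g}_{n}))=f(s(g))$, and in the limit
\begin{equation*}
y\sqsubseteq f(s(g))\text{.}
\end{equation*}
The point $f(s(\dot{g}_{n}))$ is a finite sum of values of $fg$. By (a) for $B$ it satisfies $f(s(\dot{g}_{n}))+y=y$, and in the limit $f(s(g))+y\sqsubseteq y$. Now $fg\preceq\delta f(s(g))$ by (a) for $A$, and so $y\preceq f(s(g))$ by (a) for $B$. The last inequality therefore reads $f(s(g))\sqsubseteq y$, and the proof is complete.
\end{proof}

\section{Recovering the algebra structure}

Here the two ingredients are combined to prove all of Theorem \ref{main} apart from condition (iv).

\begin{proposition}\label{positive}
Conditions (i), (ii) and (iii) of Theorem \ref{main} are equivalent. The maps $\alpha$ and $s$ are unique and are related by $s=\alpha q$. Every semilattice homomorphism between $V^{+}$-algebras is a homomorphism of algebras.
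\end{proposition}

\begin{proof}
Proposition \ref{automatic}(a) shows that (iii) implies (ii), with the same $s$. Conversely let $s$ be as in (ii). We have $\delta y\preceq\delta x$ if and only if $y\preceq x$, so $s(\delta y)=y$. Also $g\preceq\delta x$ if and only if $g_{0}\preceq\delta x$ and $g_{1}\preceq\delta x$, so $s(g)=s(g_{0})+s(g_{1})$.

If $\alpha$ is as in (i) then $s=\alpha q$ satisfies (iii), by Lemmas \ref{underlying} and \ref{imagemap}. Since $s$ is unique and $q$ is an epimorphism, $\alpha$ is unique.

Now assume (ii) and (iii). For $\gamma\in G$ we have $g\gamma\preceq\delta x$ if and only if $g\preceq\delta x$, so $s(g\gamma)=s(g)$. By Theorem \ref{quotient} there is a map $\alpha:V^{+}A\to A$ with $s=\alpha q$. Then $\alpha\eta=s\delta=Id$, and
\begin{equation*}
\alpha(q(g_{0})\cup q(g_{1}))=s(g)=\alpha q(g_{0})+\alpha q(g_{1})\text{.}
\end{equation*}
The map $g\mapsto(g_{0},g_{1})$ is an isomorphism. The map $q\times q$ is an epimorphism, because open surjections are stable under pullback and composition, \cite{JT84}. So $\alpha$ is a semilattice homomorphism from $(V^{+}A,\cup)$ to $(A,+)$. In particular $x+y=\alpha(\eta x\cup\eta y)$.

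It remains to check the associative law. The semilattice $V^{+}A$ underlies a free algebra, so it satisfies (iii) with the operation $\mu q$. Applying Proposition \ref{automatic}(b) to the homomorphism $\alpha$, and then using naturality of $q$, we obtain
\begin{equation*}
\alpha\mu q=s\alpha^{C}=\alpha q\alpha^{C}=\alpha(V^{+}\alpha)q\text{.}
\end{equation*}
Cancelling $q$ gives (i).

Finally let $f$ be a semilattice homomorphism between algebras $(A,\alpha)$ and $(B,\beta)$. In the same way $f\alpha q=\beta qf^{C}=\beta(V^{+}f)q$, and so $f\alpha=\beta(V^{+}f)$.
\end{proof}

The empty set is now easily restored.

\begin{proposition}
The category of $V$-algebras is isomorphic to the category whose objects are the localic semilattices that satisfy (ii) and have a least element, and whose morphisms are the semilattice homomorphisms that preserve the least element.
\end{proposition}

\begin{proof}
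A $V$-algebra $\alpha$ restricts to a $V^{+}$-algebra with the same $+$, and $\alpha(\emptyset)$ is a least element by Lemma \ref{underlying}. So $\alpha$ is determined by $+$ on both summands of $VA$.

Conversely take a $V^{+}$-algebra $\alpha^{+}$ with least element $0$, and extend it to $\alpha:VA\to A$ by $\alpha(\emptyset)=0$. Then $\alpha\eta=Id$. Also $\alpha$ sends $\cup$ to $+$, as can be checked on the four summands of $VA\times VA$. Now $VA$ is a $V^{+}$-algebra by restriction of $\mu$, so by Proposition \ref{positive} the maps $\alpha\mu$ and $\alpha(V\alpha)$ agree on $V^{+}VA$. On the remaining point $\emptyset$ both take the value $0$. So $\alpha$ is a $V$-algebra.

A map between $V$-algebras commutes with the structure maps on the summand $V^{+}A$ exactly when it preserves $+$, and on the summand $\emptyset$ exactly when it preserves $0$.
\end{proof}

\section{Removing the exponential}

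In this section we show that (iii) and (iv) are equivalent, which completes the proof of Theorem \ref{main}. Let $A$ be a localic semilattice, $u$ a step function on $A$ of level $n$, and $b$ an open. Write $u\lhd b$ if, for every $m\geq n$, the iterated sum $A^{2^{m}}\to A$ maps the open $\prod_{\tau\in2^{m}}u(\tau)$ into $b$. Because $+$ is idempotent, this does not depend on the choice of $n$. It says that the values of any step map in $[u]$ have their sum in $b$. For an open $a$, the relation $a\lhd b$ says that all non-empty finite sums of points of $a$ lie in $b$.

\begin{definition}\label{complete}
(1). $A$ \emph{has small semilattices} if every open $b$ is the join of the opens $a$ with $a\lhd b$.

(2). $A$ is \emph{complete} if, whenever $u\lhd\bigvee_{i}b_{i}$, the step function $u$ belongs to the ideal of $M$ generated by the step functions $v$ such that $v\lhd b_{i}$ for some $i$.
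\end{definition}

Part (1) is Lawson's condition, \cite{L69}, stated without points. Part (2) asks that $u$ be obtainable from those $v$ by the inductive use of covers.

\begin{proposition}\label{frame}
A localic semilattice satisfies (iii) of Theorem \ref{main} if and only if it has small semilattices and is complete. In that case
\begin{equation*}
s^{*}b=\bigvee\{[u]\mid u\lhd b\}\text{,}\qquad\alpha^{*}b=\bigvee\{\nabla u\mid u\lhd b\}\text{.}
\end{equation*}
\end{proposition}

\begin{proof}
Put $\theta(b)=\bigvee\{[u]\mid u\lhd b\}$. If $v\leq u\lhd b$ then $v\lhd b$, and it follows that $\theta$ preserves finite meets. Completeness says exactly that $\theta$ preserves joins. If $u\lhd b$ then the open $a=\delta^{*}[u]$ satisfies $a\leq u$, so that $a\lhd b$ and $a\leq b$. Hence $A$ has small semilattices exactly when $\delta^{*}\theta=Id$.

Suppose that $s$ satisfies (iii). If $[u]\leq s^{*}b$ then $u\lhd b$, since $s$ sends a step map to the sum of its values. Conversely let $u\lhd b$ and $g\in[u]$. As $\overline{g}_{n}\to g$, locally $\overline{g}_{n}\in[u]$ for some $n$ that is at least the level of $u$, and then $s(g)=s(\overline{g}_{n})\in b$. Therefore $s^{*}=\theta$, and (iv) follows. The formula for $\alpha^{*}$ follows from $\alpha^{*}=\exists q^{*}\alpha^{*}=\exists s^{*}$.

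Now suppose (iv). Then $\theta=s^{*}$ for a map $s:A^{C}\to A$ with $s\delta=Id$, so that Lemma \ref{sampling} is available. Assume that $s(g_{0})+s(g_{1})\in b$. Locally there are opens $b_{0},b_{1}$, with $+$ mapping $b_{0}\times b_{1}$ into $b$, and step functions $u_{i}\lhd b_{i}$ with $g_{i}\in[u_{i}]$. The step function $u$ whose halves are $u_{0}$ and $u_{1}$ satisfies $g\in[u]$ and $u\lhd b$, so $s(g)\in b$. This shows that
\begin{equation*}
s(g_{0})+s(g_{1})\sqsubseteq s(g)\text{.}
\end{equation*}
Apply this to each $g_{\sigma}$. By induction, for every $n\geq1$,
\begin{equation}\label{descending}
\sum_{\sigma\in2^{n}}s(g_{\sigma})\sqsubseteq s(g_{0})+s(g_{1})\text{.}
\end{equation}
Next assume that $s(g)\in b$. Locally $g\in[u]$ for some $u\lhd b$. Locally again $\overline{g}_{n}\in[u]$ for some $n\geq1$ that is at least the level of $u$. The left hand side of (\ref{descending}) then lies in $b$, and hence so does the right hand side. Thus $s(g)\sqsubseteq s(g_{0})+s(g_{1})$, and (iii) holds.
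\end{proof}

\begin{corollary}
Every open or closed subsemilattice of a $V^{+}$-algebra is a subalgebra.
\end{corollary}

\begin{proof}
By Proposition \ref{positive} it is enough to show that $s$ restricts to it. For an open subsemilattice $a$ we have $a\lhd a$, and so $[a]\leq s^{*}a$. Let $g$ take its values in a closed subsemilattice, with open complement $b$. Then $s(\dot{g}_{n})^{*}b=0$ for all $n$. Since $s(\dot{g}_{n})\to s(g)$, it follows that $s(g)^{*}b=0$.
\end{proof}

\section{Two examples}\label{examples}

We now reason classically, and show that the main theorem cannot be weakened in two natural ways. The first example shows that small semilattices are not sufficient, and that $C$ cannot be replaced in (ii) by any family of countable compact spaces.

We use the following facts. Polish spaces are countably presented as locales, and countably presented locales are spatial (\cite{FG82}, \cite{H15}). Countable presentations are preserved by finite products and, by the construction of \cite{H81}, by exponentiation by a compact metrizable space. So for Polish spaces these products and exponentials are the usual topological ones.

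\begin{example}
\upshape
Let $N$ be the space of non-empty, closed, nowhere dense subsets of $C$, with the Vietoris topology. For each $\sigma$ the condition $\sigma\not\subseteq K$ is open in $K$. So $N$ is a $G_{\delta}$ subset of the hyperspace of $C$, and is Polish. It is closed under binary union, and is therefore a localic semilattice. It has small semilattices, because the basic opens $\nabla u$ are closed under union.

Let $Z$ be a non-empty countable compact Hausdorff space and let $g:Z\to N$ be continuous. The union of the sets $g(z)$ is closed, it depends continuously on $g$, and it is nowhere dense by Baire's theorem. So $N$ has $Z$-indexed joins. However the map $c\mapsto\{c\}$ from $C$ to $N$ has no upper bound in $N$. Hence $N$ is not a $V^{+}$-algebra under union.
\end{example}

The second example shows that the theorem depends on working with locales.

\begin{example}\label{sigma}
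\upshape
Let $S\subseteq2^{\omega_{1}}$ be the space of countable subsets of $\omega_{1}$, a Hausdorff topological semilattice under union. If $g:C\to S$ is continuous, let $s(g)$ be the union of its values. It is the union of the values on a countable dense subset of $C$, and so it is countable. For each $\xi<\omega_{1}$ the condition $\xi\in s(g)$ is open and closed in the compact-open topology. So $s$ is continuous, and (ii) and (iii) hold in the category of topological spaces.

However $K=\{\emptyset\}\cup\{\{\xi\}\mid\xi<\omega_{1}\}$ is a compact subset of $S$ with no upper bound. In an algebra for the monad of non-empty compact subsets, $\alpha(K)$ is an upper bound of $K$, since $\alpha(K)+x=\alpha(K\cup\{x\})$. So $S$ is not such an algebra under union.
\end{example}

\section{Final comments}

We have shown that the Vietoris monad on locales is the free algebra monad of a small equational theory: that of semilattices with least element, together with one operation of arity $C$ subject to two equations. The extra operation is unique when it exists, and homomorphisms preserve it automatically. The second equation is reminiscent of the recursion by which Escard\'{o} and Simpson define infinite convex combinations from a midpoint operation, \cite{ES01}, although here the recursion runs over a binary tree.

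Cantor space suffices because of Theorem \ref{quotient}. The compact set $K$ of Example \ref{sigma} is not a continuous image of $C$. For locales, though, every point of $V^{+}X$ is the image of a $C$-indexed family after pulling back along an open surjection, and an operation on $A^{C}$ has to act on these families as well. For the same reason our method does not describe the algebras of the Vietoris monad on arbitrary topological spaces, and we make no claim about them. We have also not determined for which classes of locales, beyond the compact Hausdorff ones, completeness is a consequence of having small semilattices. The stably compact locales would be the natural next case.

\begin{thebibliography}{VVV13}

\bibitem[AV93]{AV93} Abramsky, S. and Vickers, S.J. \emph{Quantales, observational logic and process semantics}. Math. Structures Comput. Sci. \textbf{3} (1993) 161--227.

\bibitem[CFP96]{CFP96} Cannon, J.W., Floyd, W.J. and Parry, W.R. \emph{Introductory notes on Richard Thompson's groups}. Enseign. Math. \textbf{42} (1996) 215--256.

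\bibitem[ES01]{ES01} Escard\'{o}, M.H. and Simpson, A.K. \emph{A universal characterization of the closed Euclidean interval}. Proc. 16th IEEE Symposium on Logic in Computer Science (2001) 115--125.

\bibitem[FG82]{FG82} Fourman, M.P. and Grayson, R.J. \emph{Formal spaces}. In The L.E.J. Brouwer Centenary Symposium, North-Holland (1982) 107--122.

\bibitem[FPR21]{FPR21} Fritz, T., Perrone, P. and Rezagholi, S. \emph{Probability, valuations, hyperspace: three monads on Top and the support as a morphism}. Math. Structures Comput. Sci. \textbf{31} (2021) 850--897.

\bibitem[G20]{G20} Garner, R. \emph{The Vietoris monad and weak distributive laws}. Appl. Categ. Structures \textbf{28} (2020) 339--354.

\bibitem[H15]{H15} Heckmann, R. \emph{Spatiality of countably presentable locales (proved with the Baire category theorem)}. Math. Structures Comput. Sci. \textbf{25} (2015) 1607--1625.

\bibitem[H79]{H79} Hoffmann, R.-E. \emph{Essentially complete $T_{0}$-spaces}. Manuscripta Math. \textbf{27} (1979) 401--432.

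\bibitem[H81]{H81} Hyland, J.M.E. \emph{Function spaces in the category of locales}. In Continuous Lattices, Lecture Notes in Math. \textbf{871}, Springer (1981) 264--281.

\bibitem[J82]{J82} Johnstone, P.T. \emph{Stone Spaces}. Cambridge University Press, 1982.

\bibitem[J85]{J85} Johnstone, P.T. \emph{Vietoris locales and localic semilattices}. In Continuous Lattices and their Applications, Lecture Notes in Pure and Appl. Math. \textbf{101}, Dekker (1985) 155--180.

\bibitem[JT84]{JT84} Joyal, A. and Tierney, M. \emph{An extension of the Galois theory of Grothendieck}. Mem. Amer. Math. Soc. \textbf{309}, 1984.

\bibitem[L69]{L69} Lawson, J.D. \emph{Topological semilattices with small semilattices}. J. London Math. Soc. (2) \textbf{1} (1969) 719--724.

\bibitem[L70]{L70} Lawson, J.D. \emph{Lattices with no interval homomorphisms}. Pacific J. Math. \textbf{32} (1970) 459--465.

\bibitem[MW26]{MW26} Manuell, G. and Wrigley, J.L. \emph{Generic bundles over a localic category}. arXiv:2605.20407 (2026).

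\bibitem[MW86]{MW86} Moerdijk, I. and Wraith, G.C. \emph{Connected locally connected toposes are path-connected}. Trans. Amer. Math. Soc. \textbf{295} (1986) 849--859.

\bibitem[R86]{R86} Robinson, E. \emph{Power-domains, modalities and the Vietoris monad}. Technical Report 98, University of Cambridge Computer Laboratory, 1986.

\bibitem[S93]{S93} Schalk, A. \emph{Algebras for generalized power constructions}. PhD thesis, Technische Hochschule Darmstadt, 1993.

\bibitem[VVV13]{VVV13} Venema, Y., Vickers, S.J. and Vosmaer, J. \emph{Generalised powerlocales via relation lifting}. Math. Structures Comput. Sci. \textbf{23} (2013) 142--199.

\bibitem[V93]{V93} Vickers, S.J. \emph{Information systems for continuous posets}. Theoret. Comput. Sci. \textbf{114} (1993) 201--229.

\bibitem[V95]{V95} Vickers, S.J. \emph{Locales are not pointless}. In Theory and Formal Methods 1994, Imperial College Press (1995) 199--216.

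\bibitem[W81]{W81} Wyler, O. \emph{Algebraic theories of continuous lattices}. In Continuous Lattices, Lecture Notes in Math. \textbf{871}, Springer (1981) 390--413.

\end{thebibliography}

\end{document}
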